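\documentclass[a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\FF}{{\cal F}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.87\linewidth}{\em #2}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Fractional coloring of triangle-free planar graphs with few separating $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fractional chromatic number of triangle-free plane graphs without separating
$4$-cycles is bounded by a constant smaller than three, as conjectured by Dvo\v{r}\'ak and Mnich.
More generally, a triangle-free plane graph with $t$ separating $4$-cycles has fractional chromatic
number at most $3-c/(t+1)$, which is best possible up to the value of the constant $c>0$.
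The proof rests on a homomorphism to graphs assembled from planar graphs of girth at least five,
and on a linear bound on the size of obstructions to precoloring extension in such graphs.
\end{abstract}

\section{Introduction}

This paper is concerned with the amount of room left in the following theorem of
Gr\"otzsch~\cite{grotzsch}.

\begin{theorem}
Planar graphs without triangles have chromatic number at most three.
\end{theorem}

The room is measured by the \emph{fractional chromatic number} $\chi_f(G)$, the least real number $x$
such that some random independent set of $G$ contains each vertex with probability at least $1/x$.
In general there is very little of it. Jones~\cite{jones} constructed, for $n\equiv 2\pmod 3$,
triangle-free planar graphs of maximum degree at most four with $n$ vertices and independence number
$(n+1)/3$; their fractional chromatic number is at least $3-3/(n+1)$.
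Dvo\v{r}\'ak, Sereni and Volec~\cite{dsv} proved that $\chi_f(G)\le 3-3/(3n+1)$ for every
triangle-free planar graph $G$ with $n$ vertices, and Dvo\v{r}\'ak and Hu~\cite{dhfrac} improved
this to $3-3/(2n+1)$.

The graphs of Jones contain long sequences of separating $4$-cycles.
Dvo\v{r}\'ak and Mnich~\cite[Conjecture~1]{dm} proposed that such cycles cannot be avoided;
the same conjecture appears in~\cite{dsv}.

\begin{conjecture}\label{conj}
There exists $\varepsilon>0$ such that $\chi_f(G)\le 3-\varepsilon$ for every triangle-free plane
graph $G$ with no separating $4$-cycle.
\end{conjecture}

Dvo\v{r}\'ak and Mnich~\cite{dm} proved the corresponding bound on the independence number.
The conjecture itself was verified in~\cite{dsv} for graphs of maximum degree at most four.
Dvo\v{r}\'ak and Hu~\cite{dhfrac} verified it for graphs with no $4$-cycles at all and with maximum
degree at most $\Delta$, with $\varepsilon$ depending on $\Delta$. We prove it in full.

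\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

In fact, we can allow separating $4$-cycles and estimate their cost. Call a $4$-cycle in a plane graph
\emph{essential} if neither the subgraph drawn in its closed interior nor the subgraph drawn in
its closed exterior is bipartite. In a triangle-free graph, every essential $4$-cycle is separating.
Cycles are \emph{nested} if their interiors are linearly ordered by inclusion.

\begin{theorem}\label{thm:general}
There exists $c>0$ for which the following holds. If a triangle-free plane graph $G$ has at most
$t$ essential $4$-cycles and no $k+1$ of them are nested, then
$$\chi_f(G)\le 3-\max\Bigl(\frac{c}{t+1},\,c^{k+1}\Bigr).$$
\end{theorem}

The graphs of Jones have $O(n)$ cycles of length four, so the dependence on $t$ is optimal up to
the value of $c$. We do not know whether $c^{k+1}$ can be replaced by $c/(k+1)$.

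Theorem~\ref{thm:main} also carries over to locally planar graphs. These need not be $3$-colorable,
as the quadrangulations of the projective plane found by Youngs~\cite{youngs} show.

\begin{theorem}\label{thm:surf}
There exists $\varepsilon>0$ such that for every surface $\Sigma$ there is an integer $\lambda$ as follows.
If a triangle-free graph $G$ is embedded in $\Sigma$ so that each $4$-cycle is the boundary of a face
homeomorphic to a disk and all non-contractible cycles are longer than $\lambda$, then
$\chi_f(G)\le 3-\varepsilon$.
\end{theorem}

Our starting point is the work of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt}. They proved that a
minimal obstruction of girth at least five to extending a $3$-coloring has size linear in the genus and in
the number of precolored vertices. Linearity lets one pass from one demand on a coloring to many:
if each demand forces many vertices of its own into an obstruction, then the obstruction is too large
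to exist. Postle~\cite{postle} extended the linear bound to list coloring and Dvo\v{r}\'ak and
Hu~\cite{dhlist} to coloring by sets. In~\cite{dhfrac}, they used it to give an additional color to
distant vertices of bounded degree, and their results are the main tools for us as well.

There are three difficulties to overcome. First, the linear bound fails in the presence of $4$-faces.
It was suggested in~\cite{dsv} to collapse these faces, an operation familiar from the folding lemma
of Klostermeyer and Zhang~\cite{kz}. However, collapsing may create the separating $4$-cycles that
we need to avoid. We resolve this in Section~\ref{sec-fold} by giving up planarity: we map the graph to a
tree-like union of planar graphs of girth at least five, any number of which may share a $5$-cycle. In
Section~\ref{sec-complex} we prove the linear bound for these unions by cutting them along short cycles
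and treating the cuts as precolored, in the manner of~\cite{dkt}.

Second, when degrees are unbounded, the demands cannot be placed far apart. Third, an additional color at
a vertex of large degree constrains too many neighbors. In Section~\ref{sec-main} we show that nearby
demands may be chosen to be interchangeable. We also let each demand constrain only a bounded
number of neighbors, and recover the loss at the other neighbors on average. The general case and surfaces
are treated in Section~\ref{sec-general}. The constants obtained are very small, and we make no
attempt to estimate them.

\section{Definitions}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$ and $N[v]$ for
$N(v)\cup\{v\}$. A cycle in a plane graph has two open \emph{sides}, and it is \emph{separating} if each
of them contains a vertex. In a triangle-free graph, cycles of length at most five are induced, and so
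each of them is separating or bounds a face.

A graph \emph{has surplus $\eta$} if some random independent set contains each of its vertices with probability at
least $1/3+\eta$. For $0\le\eta\le 1/6$, this implies that $\chi_f\le 3/(1+3\eta)\le 3-\eta$.
If $G$ has a homomorphism to a graph with surplus $\eta$, then $G$ has surplus $\eta$, as we see by taking
preimages.

\begin{lemma}\label{lem:retract}
If a triangle-free plane graph $G$ has a separating $4$-cycle that is not essential, then $G$ has a
homomorphism to a subgraph of $G$ with fewer vertices.
\end{lemma}
\begin{proof}
Let $abcd$ be the cycle, and consider a side of it whose closure contains a bipartite subgraph of $G$
and nothing else of $G$. Map each vertex in this side to $a$ or to $b$ according to its part of the
bipartition, and fix all other vertices.
\end{proof}

Note that a $4$-cycle which is essential in a subgraph of $G$ is also essential in $G$.

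From now on, a \emph{coloring} assigns to each vertex a $2$-element subset of $\{1,\ldots,6\}$, so that
adjacent vertices receive disjoint sets. For a set $X$ of vertices, an \emph{$X$-enhanced coloring} is
defined in the same way, except that the vertices of $X$ receive $3$-element sets.
Let $S\subseteq V(G)$. A subgraph $H$ of $G$ \emph{represents $S$ in $G$} if $S\subseteq V(H)$ and for every
coloring of $H$, some coloring of $G$ agrees with it on $S$.

A \emph{cell} is a plane graph of girth at least five with no separating $5$-cycle. A graph $K$ is a
\emph{complex} if it is the union of cells $K_i$ indexed by the nodes $i$ of a tree $T$, such that
\begin{itemize}
\item for each $v\in V(K)$, the nodes $i$ with $v\in V(K_i)$ induce a subtree of $T$, and
\item for each edge $ij$ of $T$, the graph $K_i\cap K_j$ is a $5$-cycle, called the \emph{seam} of $ij$.
\end{itemize}
Each cell has its own drawing, in which its seams bound faces. Distinct edges of $T$ may have the same
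seam, so a complex need not be planar.

\begin{lemma}\label{lem:glue}
A complex has girth at least five, and each of its $5$-cycles is contained in a cell. A graph obtained
from two disjoint complexes by identifying a $5$-cycle of one with a $5$-cycle of the other is a complex.
\end{lemma}
\begin{proof}
We prove the first statement by induction on the number of cells. Let $i$ be a leaf of $T$, let $K'$ be
the union of the other cells, and let $Z$ be the seam at $i$. Both $K_i$ and $K'$ have girth at least five.
Hence $Z$ is an induced cycle, and no vertex outside of $Z$ has two neighbors in $Z$. A cycle contained in
neither $K_i$ nor $K'$ therefore includes two edge-disjoint paths of length at least three with ends in
$Z$, and it has length at least six.

For the second statement, join the two trees by an edge between nodes whose cells contain the
identified cycles.
\end{proof}

Finally, consider a graph with a linear ordering of its vertices. For an integer $r\ge0$, let $W_r(v)$ be the
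set of vertices $u$ such that there is a walk of length at most $r$ from $v$ to $u$ on which $u$ is the
smallest vertex. In particular, $v\in W_r(v)$. The smallest vertex of any walk of length at most $r$
between $x$ and $y$ belongs to $W_r(x)\cap W_r(y)$.

\section{Results from earlier papers}\label{sec-known}

We need two results of Dvo\v{r}\'ak and Hu. The first one is \cite[Theorems~5 and~7]{dhfrac}.

\begin{theorem}\label{thm:enh}
Let $G$ be a triangle-free plane graph.
\begin{itemize}
\item[{\rm (a)}] For every $x\in V(G)$, the graph $G$ has an $\{x\}$-enhanced coloring.
\item[{\rm (b)}] If a cycle $C$ of length at most five bounds a face of $G$ and $X\subseteq V(C)$ has size at most one,
then every $X$-enhanced coloring of $C$ extends to an $X$-enhanced coloring of $G$.
\end{itemize}
\end{theorem}

The second one is the version of the linear bound of~\cite{dkt} for our colorings.

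\begin{theorem}\label{thm:lin}
There exists an integer $\beta\ge 1$ such that in a planar graph of girth at least five, every set $S$ of
vertices is represented by a subgraph with at most $\beta|S|$ vertices.
\end{theorem}

Let us explain how this is read off from~\cite{dhlist}. There it is proved that the graphs of girth at
least five that are drawn in a surface and are critical for list $(3a:a)$-coloring with respect to the
subgraph drawn in its boundary form a strongly hyperbolic class. By a theorem of Postle and
Thomas~\cite{pt}, such a graph has $O(g+b)$ vertices, where $g$ is the Euler genus and $b$ is the number
of vertices in the boundary; see \cite[Theorems~3 and~5]{dhlist}. We take $a=2$ and all lists equal to
$\{1,\ldots,6\}$, choose a minimal subgraph that represents $S$, and drill a hole touching each vertex of
$S$. This subgraph is critical unless it consists of the vertices of $S$ only.

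We also use the fact, due to Kierstead and Yang~\cite{ky}, that planar graphs have bounded weak coloring
numbers.

\begin{theorem}\label{thm:wcol}
For every $r$ there exists $w$ such that the vertices of every planar graph can be ordered so that
$|W_r(v)|\le w$ for each vertex $v$.
\end{theorem}

\section{Faces of length four}\label{sec-fold}

In this section we dispose of all $4$-cycles of a graph that has no essential ones.

\begin{theorem}\label{thm:fold}
Every triangle-free plane graph with no essential $4$-cycle has a homomorphism to a complex.
\end{theorem}
\begin{proof}
Call a plane graph \emph{admissible} if it has no triangle and no essential $4$-cycle. Let $G$ be a
counterexample with as few vertices as possible. Then $G$ has no homomorphism to an admissible graph
with fewer vertices. Subgraphs of $G$ are admissible, and if $N(u)\subseteq N(v)$ for distinct $u$ and $v$,
then $G$ maps to $G-u$. Together with Lemma~\ref{lem:retract}, this gives the following.
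\claim{cl-four}{Every $4$-cycle of $G$ bounds a face, and no two distinct vertices $u$ and $v$ satisfy
$N(u)\subseteq N(v)$.}

Suppose that $G$ has a separating $5$-cycle $C$. The subgraphs drawn in the closures of the two sides of
$C$ have homomorphisms to complexes, which we take to be disjoint. Complexes are triangle-free, and
thus each of the homomorphisms maps $C$ bijectively onto a $5$-cycle. After identifying the two images
of each vertex of $C$, we obtain a homomorphism from $G$ to a complex by Lemma~\ref{lem:glue}. Therefore,
\claim{cl-five}{every $5$-cycle of $G$ bounds a face.}

Next, we exclude the following configuration.
\claim{cl-cube}{No vertex of degree three is incident with three faces bounded by $4$-cycles.}
\begin{subproof}
Suppose that the faces at such a vertex $v$ are bounded by $vh_1h_2h_3$, $vh_3h_4h_5$ and $vh_5h_6h_1$;
we read the indices modulo six. By (\ref{cl-four}), none of $h_2$, $h_4$ and $h_6$ is adjacent to all of
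$h_1$, $h_3$ and $h_5$. Since $G$ is triangle-free, it follows that $Z=h_1\ldots h_6$ is an induced
cycle. It bounds a face $f$ of $G-v$.

For $i\in\{1,3,5\}$, let $G_i$ be obtained from $G-v$ by drawing the edge $h_ih_{i+3}$ in $f$. Sending
$v$ to $h_{i+3}$ gives a homomorphism from $G$ to $G_i$, so $G_i$ contains a cycle $D_i$ that is a
triangle or an essential $4$-cycle. Every $4$-cycle of $G-v$ bounds a face of $G$, and this is also a face of
$G_i$. Hence $D_i$ consists of the edge $h_ih_{i+3}$ and a path $P_i$ of length two or three in $G-v$.
Note that each internal vertex of $P_i$ is adjacent to an end of $P_i$.

Suppose that an internal vertex of $P_i$ lies on $Z$. Since $Z$ is induced, we may assume up to
symmetry that $P_i=h_ih_{i+1}yh_{i+3}$. If $y=h_{i+2}$, then $D_i$ bounds a face of $G_i$. Otherwise
$h_{i+1}yh_{i+3}h_{i+2}$ is a $4$-cycle of $G-v$ and bounds a face of $G_i$, and then one side of $D_i$
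contains only the vertex $h_{i+2}$ and its edges to $h_{i+1}$ and $h_{i+3}$. In both cases $D_i$ is a
$4$-cycle that is not essential, a contradiction.

Thus $P_1$, $P_3$ and $P_5$ meet the closure of $f$ only in their ends. The ends of $P_1$ and $P_3$
alternate on $Z$, so these paths share an internal vertex $x$. This vertex has a neighbor in
$\{h_1,h_4\}$ and a neighbor in $\{h_3,h_6\}$. As $G$ is triangle-free, either $xh_1h_2h_3$ or
$xh_4h_5h_6$ is a $4$-cycle of $G-v$. It bounds a face of $G-v$ other than $f$, and so $h_2$ or $h_5$ has
degree two in $G-v$. This is impossible, since $h_2$ and $h_5$ are the ends of $P_5$.
\end{subproof}

The graph $G$ is not a cell, so by (\ref{cl-five}) it contains a $4$-cycle $abcd$. This cycle bounds a face.
\claim{cl-path}{The graph $G-\{b,d\}$ contains a path of length at most four from $a$ to $c$.}
\begin{subproof}
Suppose not. Let $G'$ be obtained by identifying $a$ with $c$ across the face to a vertex $z$ and merging
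the two pairs of parallel edges at $b$ and $d$. Consider a cycle $D$ of $G'$ of length at most four. Its
edges correspond in $G$ to a cycle or to a path from $a$ to $c$ of the same length. If $D$ uses $zb$ or $zd$,
then this edge has two preimages, and we can choose them so as to obtain a cycle. If $D$ uses neither
and we obtain a path, then $b$ and $d$ are not next to an end of the path. They are not in its middle either,
since $G$ is triangle-free, and so the path contradicts our assumption.

Hence $D$ is the image of a $4$-cycle of $G$ other than $abcd$. That cycle bounds a face of $G$, and so $D$ bounds a face
of $G'$. It follows that $G'$ is admissible, contrary to the choice of $G$.
\end{subproof}

Let $P$ be a path as in (\ref{cl-path}). Symmetrically, let $Q$ be a path of length at most four from $b$
to $d$ in $G-\{a,c\}$. By planarity, $P$ and $Q$ share a vertex $x$, and $x\notin\{a,b,c,d\}$.

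Suppose that $x$ has a neighbor in $\{a,b,c,d\}$, say $a$. Then $x$ is adjacent to neither $b$ nor $d$,
and so $Q=bqxq'd$ for some vertices $q$ and $q'$. The $4$-cycles $abcd$, $abqx$ and $adq'x$ all bound
faces. Hence $a$ has degree three, which contradicts (\ref{cl-cube}).

Consequently $P=apxp'c$ and $Q=bqxq'd$, where $p$, $p'$, $q$ and $q'$ are distinct because $G$ is
triangle-free. The union of $abcd$, $P$ and $Q$ is a wheel with four spokes, each subdivided once. By
(\ref{cl-four}) and (\ref{cl-five}), all its faces are faces of $G$, and so it is equal to $G$. The sets
$\{a,c\}$, $\{b,d\}$, $\{q,q'\}$, $\{x\}$, $\{p,p'\}$, in this order, define a homomorphism from $G$ to a
$5$-cycle. Since a $5$-cycle is a cell, this is a contradiction.
\end{proof}

\section{Complexes}\label{sec-complex}

We now extend the three theorems of Section~\ref{sec-known} to complexes.

\begin{lemma}\label{lem:enh}
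For every vertex $x$ of a complex $K$, there exists an $\{x\}$-enhanced coloring of $K$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:enh}(a) to a cell containing $x$, and then color the other cells in the order of
their distance from it in $T$. Each of them meets the part colored so far in a seam $Z$, and we use
Theorem~\ref{thm:enh}(b) with $X=\{x\}\cap V(Z)$.
\end{proof}

\begin{lemma}\label{lem:lin}
Every non-empty set $S$ of vertices of a complex $K$ is represented by a subgraph with at most
$41\beta|S|$ vertices.
\end{lemma}
\begin{proof}
Assign each vertex of $S$ to a node of $T$ whose cell contains it, and call the nodes used
\emph{marked}. Suppose that an unmarked node $i$ is a leaf, or has degree two and its two seams are equal.
Delete $i$, and in the latter case join its two neighbors. The remaining cells form a complex that contains $S$ and
meets $K_i$ in a single seam. By Theorem~\ref{thm:enh}(b), each coloring of this complex extends to $K$,
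so a subgraph that represents $S$ in it also represents $S$ in $K$. Hence we may assume that there is no
such node $i$.

Call a node \emph{special} if it is marked or has degree at least three. All leaves are marked, so there are
at most $2|S|$ special nodes. Suppressing the other nodes gives a tree, and thus the degrees of the special
nodes sum to at most $4|S|$. Delete from $T$ all edges incident with special nodes. For each component of the resulting
forest, call the union of its cells a \emph{piece}.

We claim that every piece is planar. A component is either a single special node or a path of nodes each of
which has two distinct seams. In the latter case, draw the cells in the order in which they occur on the
path, each in the face of the previous cell bounded by their common seam. The other seam of the new cell
bounds a different face of that cell, so it bounds a face of the graph drawn so far and we can continue.
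By Lemma~\ref{lem:glue}, the pieces have girth at least five.

For a piece $P$, let $S_P$ consist of the vertices of $S$ assigned to its nodes, and of the vertices of the
seams of the deleted edges incident with its nodes. Then
$$\sum_P|S_P|\le |S|+2\cdot5\cdot4|S|=41|S|,$$
and distinct pieces $P$ and $P'$ share only vertices of $S_P\cap S_{P'}$. By Theorem~\ref{thm:lin}, the set $S_P$ is
represented in $P$ by a subgraph $H_P$ with at most $\beta|S_P|$ vertices. Let $H$ be the union of these
subgraphs. Given a coloring of $H$, choose for every piece $P$ a coloring of $P$ that agrees with it on $S_P$.
These combine to a coloring of $K$ that agrees with the given one on $S$.
\end{proof}

\begin{lemma}\label{lem:wcol}
For every $r$ there exists $w$ such that the vertices of every complex can be ordered so that
$|W_r(v)|\le w$ for each vertex $v$.
\end{lemma}
\begin{proof}
Let $w_0$ be the constant of Theorem~\ref{thm:wcol} for $2r+1$. Consider first a cell $J$. Let $J^*$ be
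obtained from $J$ by turning each $5$-cycle into a clique. Let $J^+$ be obtained from $J$ by adding, for
each $5$-cycle, a new vertex adjacent to its five vertices. The graph $J^+$ is planar, and we order it by
Theorem~\ref{thm:wcol}. For $x\in V(J)$, let $\pi(x)$ be the smallest among $x$ and the new vertices
adjacent to $x$. Order $V(J^*)$ according to the values of $\pi$, breaking ties arbitrarily.

Suppose that $u\in W_r(v)$ in $J^*$, and take a walk showing this. Route each of its edges not in $J$
through a new vertex, and extend the walk from $u$ to $\pi(u)$. No vertex of the resulting walk in $J^+$ is
smaller than $\pi(u)$, and so $\pi(u)\in W_{2r+1}(v)$ in $J^+$. Since $\pi$ takes each value at most five
times, we have $|W_r(v)|\le 5w_0$ in $J^*$.

Now let $K$ be a complex. Root its tree $T$ and order the nodes so that parents precede their children. The
\emph{home} of a vertex is the first node whose cell contains it. Order $V(K)$ by homes, and order the vertices with
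the same home $i$ as in $K_i^*$. Let us say that $v$ \emph{jumps} to $u$ if $u<v$ and there is a path of length
at most $r$ from $v$ to $u$ whose internal vertices are all greater than $v$.

Consider such a path. Let $i$ be the home of $v$, and let $Z$ be the vertex set of the seam between $i$ and
its parent, or $Z=\emptyset$ if $i$ is the root. The vertices of $Z$ are smaller than $v$, and every path from $v$
to a vertex with home outside of the subtree rooted at $i$ meets $Z$. Hence either $u\in Z$, or the path avoids
$Z$ and the home of $u$ is $i$. In the latter case, each excursion of the path out of $K_i$ has both ends
in one seam and can be replaced by an edge of $K_i^*$. Thus $u\in W_r(v)$ in $K_i^*$.
It follows that $v$ jumps to at most $5w_0+5$ vertices.

If $u\in W_r(v)$ in $K$, then cutting a path that shows this at its successive minima gives a sequence of
at most $r$ jumps from $v$ to $u$. Therefore, we can take $w=(5w_0+6)^r$.
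\end{proof}

\section{Graphs without essential $4$-cycles}\label{sec-main}

Let $K$ be a complex, and suppose that a set $A(v)\subseteq N(v)$ is given for each vertex $v$.
A \emph{request} is a pair $q=(v,u)$ with $u\in N[v]$. A coloring $\phi$ \emph{satisfies} $q$ if
$\phi(v)=\{1,2\}$ and $3\notin\phi(x)$ for all $x\in A(v)\cup\{u\}$. This depends only on the restriction
of $\phi$ to the set $R(q)=A(v)\cup\{v,u\}$. By Lemma~\ref{lem:enh}, every request is satisfied by some coloring of
$K$: take a $\{v\}$-enhanced coloring in which $v$ has colors $1$, $2$ and $3$, and remove color $3$ from $v$.

The next lemma is where the linear bound is used. Classifying vertices by the way they interact with the
sets $W_r$ is a common device in the theory of sparse graphs; see~\cite{sparsity}.

\begin{lemma}\label{lem:requests}
For every integer $m$ there exists $p>0$ such that the following holds. If $K$ is a complex and
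$|A(v)|\le m$ for every $v\in V(K)$, then some random coloring of $K$ satisfies each request with probability
at least $p$.
\end{lemma}
\begin{proof}
Let $\rho=41\beta(m+2)$ and $r=2\rho$. By Lemma~\ref{lem:wcol}, we can order $V(K)$ so that
$|W_{2r+4}(z)|\le w$ for every vertex $z$, where $w$ depends only on $m$. Let
$$B(v)=\bigcup_{x\in A(v)\cup\{v\}}W_{r+1}(x).$$
For a request $q=(v,u)$, let $L(q)$ be the sequence that lists $B(v)$ in increasing order and then
$W_r(u)\setminus B(v)$ in increasing order. Its terms are distinct, it has at most $\ell=(m+2)w$ of them, and
they include $W_r(x)$ for every $x\in R(q)$. A \emph{history} of a vertex $z$ is a sequence that ends
with $z$ and is an initial segment of $L(q)$ for some request $q$.
\claim{cl-hist}{Every vertex has at most $M=(w\ell+1)2^w$ histories.}
\begin{subproof}
Consider the history of $z$ given by a request $(v,u)$. There are three cases.
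\begin{itemize}
\item \emph{$z\in B(v)$ and $z\ge v$.} Then $z\in W_{r+1}(x)$ for some $x\in N[v]$, and so $v\in W_{r+2}(z)$.
The history is an initial segment of the increasing listing of $B(v)$.
\item \emph{$z\in B(v)$ and $z<v$.} Each earlier term $z'$ belongs to $B(v)$ and is smaller than $z$. It is
joined to $z$ by a walk of length at most $2r+4$ through $v$, on which it is the smallest vertex. Thus
the history lists a subset of $W_{2r+4}(z)$ in increasing order.
\item \emph{$z\in W_r(u)\setminus B(v)$.} Then $z>v$, as otherwise $z\in W_{r+1}(v)\subseteq B(v)$. Hence
$v\in W_{r+1}(z)$. The history lists $B(v)$ and then a subset of $W_{2r}(z)$, each in increasing order.
\end{itemize}
In every case, the history consists of two possibly empty parts. The first is an initial segment of the
increasing listing of $B(v)$ for some $v\in W_{2r+4}(z)$, and the second is the increasing listing of a subset of
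$W_{2r+4}(z)$. The bound follows.
\end{subproof}

If $L(q)=(z_1,\ldots,z_n)$, then the \emph{type} of $q$ is the set of the sequences
$(\phi(z_1),\ldots,\phi(z_n))$ over all colorings $\phi$ of $K$ that satisfy $q$. The type is non-empty, and so
it determines $n$. The number of types is at most a constant $M'$ depending only on $\ell$.

We make the following independent and uniformly random choices. We choose one of the types, and each
vertex that has a history chooses one of its histories. A request $q$ is \emph{active} if it has the chosen type
and every non-empty initial segment of $L(q)$ was chosen by its last term. By (\ref{cl-hist}), each
request is active with probability at least $p=M^{-\ell}/M'$. It remains to prove that
\claim{cl-active}{for every outcome of the choices, some coloring of $K$ satisfies all active requests.}
\begin{subproof}
Suppose not, and let $Q$ be a minimal set of active requests that no coloring of $K$ satisfies
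simultaneously. Then $|Q|\ge2$. Let $S=\bigcup_{q\in Q}R(q)$. By Lemma~\ref{lem:lin}, the set $S$ is
represented by a subgraph $H$ with
$$|V(H)|\le 41\beta(m+2)|Q|=\rho|Q|.$$
No coloring of $H$ satisfies all requests of $Q$.

For $q\in Q$, let $Z_q$ be the set of terms of $L(q)$ that also occur in $L(q')$ for some
$q'\in Q\setminus\{q\}$. Observe that if $q$ and $q'$ are distinct members of $Q$, then the smallest vertex of any walk of
length at most $r$ from $R(q)$ to $R(q')$ occurs in both $L(q)$ and $L(q')$. Hence every such walk
meets $Z_q\cap Z_{q'}$.

Fix $q\in Q$. If a vertex occurs in the sequences of two active requests, then the sequences coincide up to
this vertex, because it chose only one history. Applying this to the last term of $L(q)$ that belongs to
$Z_q$, we find $q'\in Q\setminus\{q\}$ such that $Z_q$ is the set of terms of a common initial segment of
$L(q)$ and $L(q')$. If $Z_q=\emptyset$, then any $q'$ will do. By the minimality of $Q$, some coloring $\phi$ of $K$ satisfies
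all requests of $Q\setminus\{q\}$, and in particular $q'$. Since $q$ and $q'$ have the same type, some coloring
$\psi$ of $K$ satisfies $q$ and takes the same sequence of values on $L(q)$ as $\phi$ takes on $L(q')$.
Thus $\psi$ and $\phi$ agree on $Z_q$.

Let $U$ be the set of vertices of the components of $H-Z_q$ that meet $R(q)$. Using $\psi$ on $U$ and $\phi$
elsewhere, we obtain a coloring of $H$ that satisfies $q$. It must fail to satisfy some other request of $Q$, and so $U$
meets $R(q'')$ for some $q''\in Q\setminus\{q\}$. That is, $H-Z_q$ contains a path from $R(q)$ to $R(q'')$.
By the observation above, this path is longer than $r$. Let $P_q$ be its initial subpath of length $\rho$.

We have defined $P_q$ for every $q\in Q$. If $P_q$ met $P_{q'}$ for distinct $q$ and $q'$, then their union would contain
a walk of length at most $2\rho=r$ from $R(q)$ to $R(q')$ avoiding $Z_q\cap Z_{q'}$, which is impossible.
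Hence the paths are pairwise disjoint and $|V(H)|\ge(\rho+1)|Q|$. This is a contradiction.
\end{subproof}
Choosing a coloring as in (\ref{cl-active}) for each outcome gives the required random coloring.
\end{proof}

We can now prove the following strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:surplus}
There exists $\delta\in(0,1/6]$ such that every triangle-free plane graph with no essential $4$-cycle
has surplus $\delta$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:fold}, it suffices to consider a complex $K$. Let $w$ be the constant of
Lemma~\ref{lem:wcol} for $r=2$, and order $V(K)$ accordingly. For each non-isolated vertex $u$, let $o(u)$ be its smallest
neighbor, and define
$$A(v)=\{u\in N(v):o(u)\ne v\}.$$
Consider a vertex $u\in A(v)$. If $u<v$, then $u\in W_2(v)$. Otherwise $o(u)<v<u$, and so $o(u)\in W_2(v)$.
In this case $u$ is determined by $o(u)$, since $K$ has no $4$-cycles and so $v$ and $o(u)$ have only one common
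neighbor. Hence $|A(v)|\le 2w$.

Let $p$ and a random coloring $\phi$ be given by Lemma~\ref{lem:requests} for $m=2w$. Let $p_v\ge p$ be the probability that
$\phi$ satisfies the request $(v,v)$. After sampling $\phi$, \emph{select} each vertex $v$ such that
$\phi$ satisfies $(v,v)$ independently with probability $p/p_v$. Then each vertex is selected with
probability exactly $p$. A coloring that satisfies $(v,u)$ also satisfies $(v,v)$, and so for every
neighbor $u$ of $v$,
\begin{equation}\label{eq-spare}
\Pr[\text{$v$ is selected and $3\notin\phi(u)$}]\ge p\cdot\frac{p}{p_v}\ge p^2.
\end{equation}

All selected vertices have colors $\{1,2\}$, so no two of them are adjacent. Give color $3$ to each
selected vertex and remove this color from all their neighbors. Adjacent vertices still have disjoint
sets of colors.

A vertex $u$ gains a color with probability $p$. If it loses a color, then $3\in\phi(u)$ and $u$ has a selected
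neighbor $v$. This implies that $u\notin A(v)$, that is, $v=o(u)$. By (\ref{eq-spare}), the probability of a
loss is at most $p-p^2$. Thus the expected number of colors of $u$ is at least $2+p^2$. The vertices that have
a uniformly random one of the six colors form an independent set, which shows that $K$ has surplus
$\delta=p^2/6$.
\end{proof}

\section{Essential $4$-cycles and surfaces}\label{sec-general}

Throughout this section, $\delta$ is the constant of Theorem~\ref{thm:surplus}. The \emph{trace} of a random
independent set $I$ on a cycle $C$ is the distribution of $I\cap V(C)$. We can lower the probability that a vertex
belongs to $I$ to any smaller value, without affecting other vertices, by deleting it from $I$
independently at random. We refer to this as \emph{thinning}.

Let $C=abcd$ be a $4$-cycle. A distribution on the independent sets of $C$ in which each vertex has the same
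probability $\mu$ is determined by two more numbers $x$ and $y$, as follows.
$$\begin{array}{c|ccccc}
\text{set}&\{a\},\{c\}&\{b\},\{d\}&\{a,c\}&\{b,d\}&\emptyset\\\hline
\text{probability}&x\text{ each}&y\text{ each}&\mu-x&\mu-y&1-2\mu-x-y
\end{array}$$
We denote this distribution by $\tau(\mu,x,y)$, and we call it \emph{balanced} if $\mu=1/3$.
Let $\sigma_0=\tau(1/3,0,0)$, $\sigma_1=\tau(1/3,1/3,0)$ and $\sigma_2=\tau(1/3,0,1/3)$. The balanced distributions
are precisely the convex combinations of these three, since
\begin{equation}\label{eq-convex}
\tau(1/3,x,y)=(1-3x-3y)\sigma_0+3x\sigma_1+3y\sigma_2.
\end{equation}

\begin{lemma}\label{lem:balanced}
Let a $4$-cycle $C$ bound a face of a triangle-free plane graph $G$, and let $\tau$ be a balanced
distribution on $C$.
\begin{itemize}
\item[{\rm (a)}] Some random independent set of $G$ with trace $\tau$ contains each vertex with probability $1/3$.
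\item[{\rm (b)}] If $G$ has no separating $4$-cycle and all three coefficients of $\tau$ in (\ref{eq-convex}) are at
least $\eta$, then some random independent set of $G$ with trace $\tau$ contains each vertex not on $C$ with
probability at least $1/3+\delta\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\sigma_i$ is the uniform distribution on three independent sets that partition $V(C)$, one of them
possibly empty. Give each of these sets two colors of its own, extend this coloring to $G$ by Theorem~\ref{thm:enh}(b), and take
the vertices that have a uniformly random color. This proves (a) for $\sigma_0$, $\sigma_1$ and $\sigma_2$, and the general
case follows from (\ref{eq-convex}).

For (b), take a random independent set given by Theorem~\ref{thm:surplus} and thin it on $C$ so that its trace
$\sigma$ is balanced. By the assumption on the coefficients, $\tau=\eta\sigma+(1-\eta)\sigma'$ for a balanced
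distribution $\sigma'$. Use this random set with probability $\eta$, and the one given by (a) for $\sigma'$ otherwise.
\end{proof}

The next lemma shows that filling in any number of $4$-cycles at once costs only a constant factor of the surplus.

\begin{lemma}\label{lem:fill}
Let a triangle-free graph $G'$ be the union of a graph $G$ and of plane graphs $P_1,\ldots,P_n$ without separating
$4$-cycles. Suppose that $P_i\cap G$ is a $4$-cycle $C_i$ bounding a face of $P_i$ for each $i$, and that the sets
$V(P_i)\setminus V(C_i)$ are pairwise disjoint. If $G$ has surplus $\eta\in(0,1/6]$, then $G'$ has surplus
$\eta'=\delta\eta/4$.
\end{lemma}
\begin{proof}
Take a random independent set showing that $G$ has surplus $\eta$, and replace it by the empty set with
probability $\eta$. Each vertex still has probability at least $(1-\eta)(1/3+\eta)\ge 1/3+\eta/2$. Now thin the set so
that each vertex has probability exactly $\mu=1/3+\eta'$, and let $I$ be the result. Since $\eta'\le\eta/24$, the
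thinning deletes each vertex with probability at least
$$\frac{\eta/2-\eta'}{1/3+\eta/2}\ge\eta.$$

Let $\tau=\tau(\mu,x,y)$ be the trace of $I$ on $C_i=abcd$. The decision to delete $c$ is independent of the
event $a\in I$, and so $x\ge\mu\eta\ge\eta/3$. Similarly $y\ge\eta/3$. Moreover,
$1-3x-3y\ge 3(1-2\mu-x-y)\ge3\eta$, since $I$ is empty with probability at least $\eta$. Hence
$\tau'=\tau(1/3,x,y)$ is a balanced distribution to which Lemma~\ref{lem:balanced}(b) applies. Let $I_i$ be the
resulting random independent set of $P_i$.

Extend $I$ to each $P_i$ by sampling $I_i$ conditioned on $I_i\cap V(C_i)=I\cap V(C_i)$. If this condition has
probability zero, then add no vertex. We obtain an independent set of $G'$. Each non-empty set is at least as
likely in $\tau$ as in $\tau'$, and the probability of the empty set is smaller by $2\eta'$. Therefore, each vertex
of $V(P_i)\setminus V(C_i)$ is included with probability at least $1/3+\delta\eta-2\eta'\ge 1/3+\eta'$.
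\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By repeated use of Lemma~\ref{lem:retract}, we may assume that every separating $4$-cycle of $G$ is essential.
Let $\FF$ be a maximal family of separating $4$-cycles such that the open interiors of any two are disjoint or one
contains the other. Then $|\FF|\le t$. The \emph{part} of $G$ belonging to $C\in\FF$ is the subgraph drawn in the closed
interior of $C$, with everything in the interiors of the other cycles of $\FF$ inside $C$ removed. The
\emph{outer part} is obtained from $G$ by removing everything in the interiors of the cycles of $\FF$.
No part has a separating $4$-cycle, as such a cycle could be added to $\FF$.

Let $G_j$ be the subgraph induced by the vertices that lie in the interiors of at most $j$ cycles of $\FF$. Then
$G_0$ is the outer part and $G_k=G$. The graph $G_{j+1}$ is obtained from $G_j$ as in Lemma~\ref{lem:fill}, by
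adding the parts belonging to the cycles of $\FF$ that lie inside exactly $j$ others. By
Theorem~\ref{thm:surplus} and Lemma~\ref{lem:fill}, the graph $G$ has surplus $\delta(\delta/4)^k$.

For the other bound, let $Y$ be the set of vertices of the cycles of $\FF$, so that $|Y|\le4t$. Consider a part $P$. Take a
random independent set of $P$ given by Theorem~\ref{thm:surplus}, and thin it so that the vertices of $Y\cap V(P)$ have
probability $1/3$. The rest of $G$ is drawn in faces of $P$ bounded by cycles of $\FF$. Extend the set
into each of these faces by Lemma~\ref{lem:balanced}(a), conditioning on its intersection with the boundary of the face.
The resulting random independent set of $G$ contains each vertex with probability at least $1/3$, and each
vertex of $V(P)\setminus Y$ with probability at least $1/3+\delta$. For each $y\in Y$,
Theorem~\ref{thm:enh}(a) gives a random independent set of $G$ that contains each vertex with probability at least
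$1/3$, and $y$ with probability $1/2\ge1/3+\delta$. There are at most $t+1$ parts, so we have described at most $5t+1$
random sets. Choosing one of them uniformly shows that $G$ has surplus $\delta/(5t+1)$.

Hence the theorem holds with $c=\delta/5$.
\end{proof}

For surfaces, we use the decomposition theorem of Klein, Plotkin and Rao~\cite{kpr} in the following form.
For every surface $\Sigma$ and every $\gamma>0$ there exists $D$ such that each graph $G$ embedded in $\Sigma$ has a random
set $X$ of vertices with two properties: each vertex belongs to $X$ with probability at most $\gamma$, and any two vertices in
the same component of $G-X$ are at distance at most $D$ in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Let $D$ and $X$ be as above for $\gamma=\delta$, and let $\lambda=2D+1$. A component $J$ of $G-X$ is contained in the
subgraph induced by a ball of radius $D$ in $G$. The fundamental cycles of a breadth-first search tree of this ball
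have length at most $\lambda$. They are therefore contractible, and so are all closed walks in $J$. Hence $J$ lifts
isomorphically to the universal cover of $\Sigma$, which is the plane or the sphere. In this drawing
every $4$-cycle of $J$ bounds a face, and so $J$ has surplus $\delta$ by Theorem~\ref{thm:surplus}.
The union of the corresponding random independent sets over all components of $G-X$ contains each vertex of $G$ with
probability at least $(1-\delta)(1/3+\delta)\ge1/3+\delta/2$. Thus we can take $\varepsilon=\delta/2$.
\end{proof}

\end{document}
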